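\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathit{can}}

\title{\large\bf AN ELEMENTARY APPROACH TO THE\\
LOCALLY TRIVIAL QUANTUM HOPF FIBRATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hajac, Matthes and Szyma\'nski proved that the locally trivial
$\cO(U(1))$-extension $\cO(S^2_{pq})\subseteq\cO(S^3_{pq})$ is Hopf-Galois,
relatively projective and non-cleft. Their theorem is derived here directly from
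the gluing condition, without appeal to any other result. The first two properties
follow from one two-term decomposition of the unit. The third follows because the
invertible elements of a quantum disc algebra are constants, whereas the transition
function is not. As a complement, the associated line bundles are distinguished
up to stable isomorphism.
\end{abstract}

\section*{Introduction}

The classical Hopf fibration is assembled from trivial circle bundles over two
hemispheres, with the coordinate $u$ of the equator as the transition function.
It is non-trivial because $u$ is not the ratio of two functions that extend
invertibly to the respective hemispheres. This reasoning carries over to the
quantum setting, where it takes only a few lines.

Noncommutative 3-spheres glued from solid tori, together with their Hopf
fibrations, go back to Matsumoto \cite{mat}. The sphere $S^3_{pq}$ is due to Calow
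and Matthes \cite{cm}, who used the quantum discs of Klimek and Lesniewski
\cite{kl} as hemispheres of the base. The main theorem of Hajac, Matthes and
Szyma\'nski \cite[Theorem~4.5]{hms} states that, for $0<p,q<1$, the resulting
locally trivial extension is a relatively projective non-cleft Hopf-Galois
extension. Their proof uses a presentation of $\cO(S^3_{pq})$ by generators and
relations, a theorem of Schneider, an inductively constructed strong connection,
the equivalence between strong connections and relative projectivity \cite{bh},
and a Chern-Connes pairing with a trace built from Hilbert space representations.
The proof below needs none of these. (The classification of representations and
the computation of $K$-groups in \cite{hms} are separate results, which we
neither use nor reprove.)

All algebras in this paper are unital and complex, and tensor products are
algebraic. An unadorned tensor product is taken over $\C$. For $z$ in a
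$*$-algebra, we write $z^{(n)}=z^n$ if $n\geq0$ and $z^{(n)}=(z^*)^{-n}$ if $n<0$.

Section~1 contains the definitions, and Section~2 the entire proof of the theorem.
The pairing computed in \cite{hms} also shows that an associated line bundle is
not stably free. Although this is not part of the theorem, we recover it in
Section~3, for all non-zero degrees.

Let us compare the argument with earlier work. That a Hopf-Galois extension for a
group algebra is the same as a strongly graded algebra is Ulbrich's theorem
\cite{ul}, and Lemma~\ref{galois} repeats the standard verification. The Galois
and projectivity properties also follow from general theorems on pullbacks of
principal comodule algebras \cite{hkmz,hw}, with explicit strong connections
studied in \cite{z}. Our formula (\ref{unit}) is a simple instance of such
patching, in the spirit of Milnor \cite[\S2]{mil}. For $n=1$ it gives the value
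$\ell(u)$ found in \cite{hms}.

Two routes to non-cleftness are known. One goes through index pairings
\cite{hms,hms03}. It was shortened by Wagner \cite{w09,w18}, who passes to
$C^*$-completions and represents the line bundles by elementary projections. The
other shows that the total space algebra lacks invertible elements. It was used
by Hajac and Majid for $SL_q(2)$ \cite[Appendix]{hm}, and by Hajac, Rennie and
Zieli\'nski for the twisted Heegaard spheres \cite[Theorem~1.10]{hrz}, where it
involves a degree analysis in a linear basis of the whole sphere algebra. We
take the second route. The simplification is to test invertibility on each disc
separately. Unlike the sphere algebra, a disc algebra has no zero divisors, so
one comparison of leading terms suffices, and no basis of the sphere algebra
is required.

\section{Preliminaries}

\subsection{Construction of \boldmath$S^3_{pq}$}

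Let $H:=\cO(U(1))=\C[u,u^{-1}]$, with $u^*=u^{-1}$ and $\Delta(u)=u\ot u$. For
$0<t<1$, the quantum disc algebra $\cO(D_t)$ is the quotient of the free algebra
on $x$ and $x^*$ by the relation
\begin{equation}\label{disc}
x^*x=t\,xx^*+1-t.
\end{equation}
Restriction to the boundary is the surjective $*$-homomorphism
$\pi_t:\cO(D_t)\to H$ given by $\pi_t(x)=u$.

Fix $0<p,q<1$. By definition (\cite{cm}, \cite[Subsection~1.2]{hms}),
$B:=\cO(S^2_{pq})$ is the algebra of pairs $(f,g)\in\cO(D_p)\oplus\cO(D_q)$ with
$\pi_p(f)=\pi_q(g)$, and $P:=\cO(S^3_{pq})$ is the algebra of pairs
\[
(a_1,a_2)\in(\cO(D_p)\ot H)\oplus(\cO(D_q)\ot H),\qquad
(\pi_p\ot\id)(a_1)=\varphi\big((\pi_q\ot\id)(a_2)\big),
\]
where $\varphi(u^k\ot u^n)=u^{k-n}\ot u^n$. The coaction $\Delta_R:P\to P\ot H$
is $\id\ot\Delta$ on each component.

Write $(f,g)_n:=(f\ot u^n,g\ot u^n)$, so that
$(f,g)_n(f',g')_m=(ff',gg')_{n+m}$. Comparing the coefficients of $u^n$ in the
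gluing condition, we get
\begin{equation}\label{glue}
P=\bigoplus_{n\in\Z}P_n,\qquad
P_n=\{(f,g)_n\mid \pi_q(g)=u^n\pi_p(f)\}.
\end{equation}
Here $P_n=\{v\in P\mid\Delta_R(v)=v\ot u^n\}$. In particular, the coinvariant
subalgebra $P_0$ is $B$. The formulas
\begin{equation}\label{res}
\gamma_1((f,g)_n):=f,\qquad \gamma_2((f,g)_n):=g
\end{equation}
define unital homomorphisms $\gamma_1:P\to\cO(D_p)$ and $\gamma_2:P\to\cO(D_q)$.

Local triviality is built into the construction. The projections of $P$ to
$\cO(D_p)\ot H$ and $\cO(D_q)\ot H$ are colinear and extend the two projections
of $B$. All four projections are onto because $\pi_p$ and $\pi_q$ are. In both
$B$ and $P$, the two kernels $J_1,J_2$ have zero intersection, i.e., they form a
covering. Such a covering is complete: if $c_1-c_2=j_1+j_2$ with $j_i\in J_i$,
then $c_1-j_1=c_2+j_2$ is congruent to $c_i$ modulo $J_i$ for $i=1,2$.

\subsection{Hopf-Galois extensions}

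We spell out the three properties in terms of the grading (\ref{glue}). The
extension $B\subseteq P$ is \emph{Hopf-Galois} if the map
\[
\can:P\ot_BP\longrightarrow P\ot H,\qquad
v\ot_Bw\longmapsto vw\ot u^n\quad(w\in P_n),
\]
is bijective. It is \emph{cleft} if there is a convolution-invertible colinear
map $j:H\to P$.

The opposite convolution algebra $A:=(H^*)^{op}$ acts on $P$ from the right by
$v\cdot\psi=\psi(u^n)v$ for $v\in P_n$. The extension is \emph{relatively
projective} if the following lifting property holds. Whenever $\kappa:M\to N$ and
$F:P\to N$ are $(B,A)$-bimodule maps and $\kappa$ has a right $A$-linear section
$\iota$, there is a bimodule map $G:P\to M$ with $\kappa\circ G=F$.

Finally, a \emph{strong connection} is a unital bicolinear lifting
$\ell:H\to P\ot P$ of the map $h\mapsto\can^{-1}(1\ot h)$. Explicitly, this means
that $\ell(1)=1\ot1$, that $\ell(u^n)\in P_{-n}\ot P_n$, and that multiplication
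sends $\ell(u^n)$ to $1$.

\section{Hopf-Galois aspects of
\boldmath$\cO(S^2_{pq})\subseteq\cO(S^3_{pq})$}

By (\ref{glue}), for every $n\in\Z$ the elements
\[
\alpha_n:=(1,x^{(n)})_n,\qquad \beta_n:=(x^{(-n)},1)_n
\]
belong to $P_n$. The first component of $1-\alpha_{-n}\alpha_n$ and the second
component of $1-\beta_{-n}\beta_n$ vanish. Hence the product of these two
elements is zero, that is,
\begin{equation}\label{unit}
1=\alpha_{-n}\,\alpha_n+(1-\alpha_{-n}\alpha_n)\beta_{-n}\,\beta_n .
\end{equation}
Suppressing the dependence on $n$, we write this as $1=\sum_{k=1}^2l_kr_k$, where
\[
l_1:=\alpha_{-n},\quad l_2:=(1-\alpha_{-n}\alpha_n)\beta_{-n}\ \in P_{-n},
\qquad r_1:=\alpha_n,\quad r_2:=\beta_n\ \in P_n .
\]

\begin{lemma}\label{galois}
The extension $B\subseteq P$ is Hopf-Galois, and
$\ell(u^n):=\sum_kl_k\ot r_k$ defines a strong connection.
\end{lemma}

\begin{proof}
Define $\tau:P\ot H\to P\ot_BP$ by $\tau(v\ot u^n):=\sum_kvl_k\ot_Br_k$. Then
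$\can\circ\tau=\id$ by (\ref{unit}). Conversely, if $w\in P_n$, then $wl_k\in B$,
so that
\[
\tau(\can(v\ot_Bw))=\sum_kvwl_k\ot_Br_k=\sum_kv\ot_Bwl_kr_k=v\ot_Bw .
\]
For $n=0$ we have $l_1=r_1=1$ and $l_2=0$, whence $\ell(1)=1\ot1$. The other two
conditions on $\ell$ hold by construction.
\end{proof}

\begin{lemma}\label{proj}
The extension $B\subseteq P$ is relatively projective.
\end{lemma}

\begin{proof}
Given $\kappa$, $\iota$ and $F$ as in Subsection~1.2, put
\[
G(v):=\sum_k(vl_k)\,\iota(F(r_k)),\qquad v\in P_n .
\]
Since $vl_k\in B$, this defines a left $B$-linear map $P\to M$. It is right
$A$-linear because $\iota\circ F$ is, and $\psi\in A$ acts on $v$ and on $r_k$ by
the same scalar $\psi(u^n)$. Finally,
$\kappa(G(v))=\sum_k(vl_k)F(r_k)=F(\sum_kvl_kr_k)=F(v)$.
\end{proof}

For non-cleftness we need one property of the quantum disc. It is the familiar
degree argument for Ore extensions, which we give in full.

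\begin{lemma}\label{units}
Every invertible element of $\cO(D_t)$ is a scalar.
\end{lemma}

\begin{proof}
By (\ref{disc}), the monomials $x^ix^{*j}$, $i,j\geq0$, span $\cO(D_t)$. They are
linearly independent, because the operators
\[
x\cdot X^iY^j:=X^{i+1}Y^j,\qquad
x^*\cdot X^iY^j:=t^iX^iY^{j+1}+(1-t^i)X^{i-1}Y^j
\]
on $\C[X,Y]$ satisfy (\ref{disc}), and $x^ix^{*j}\cdot1=X^iY^j$. Thus every
non-zero element has a well-defined leading term $f(x)x^{*i}$, the one with the
highest power of $x^*$, where $0\neq f\in\C[x]$. By (\ref{disc}), the product of
elements with leading terms $f(x)x^{*i}$ and $g(x)x^{*j}$ has the leading term
\[
f(x)\,g(t^ix)\,x^{*(i+j)},
\]
which is non-zero as $t\neq0$. If the product equals $1$, then $i=j=0$ and $fg=1$
in $\C[x]$. Hence both factors are scalars.
\end{proof}

\begin{lemma}\label{cleft}
The extension $B\subseteq P$ is not cleft.
\end{lemma}

\begin{proof}
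Suppose that $j:H\to P$ is colinear and convolution invertible. As $u$ is
group-like, $j(u)$ is invertible in $P$, and by colinearity it is an element
$(f,g)_1$ of $P_1$. Its images $f$ and $g$ under the homomorphisms (\ref{res})
are invertible, so they are non-zero scalars by Lemma~\ref{units}. The gluing
condition (\ref{glue}) now says that $u=g/f$ is a scalar, a contradiction.
\end{proof}

Lemmas \ref{galois}, \ref{proj} and \ref{cleft} together give the theorem of
Hajac, Matthes and Szyma\'nski:

\begin{theorem}\label{main}
For all $0<p,q<1$, the locally trivial $\cO(U(1))$-extension
$\cO(S^2_{pq})\subseteq\cO(S^3_{pq})$ is Hopf-Galois and relatively projective,
but not cleft.
\end{theorem}

\begin{remark}
The only property of the parameters that we used is $pq\neq0$. In particular, the
same proof covers the commutative case $p=q=1$.\hfill$\lozenge$
\end{remark}

\section{Representations and the associated modules}

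Theorem~\ref{main} does not depend on this section. Our aim here is to tell the
left $B$-modules $P_n$ apart. (In \cite{hms}, $P_n$ is denoted by
$\cO(S^3_{pq})_{-n}$.) The idea of detecting the winding number by Toeplitz
operators on the two discs comes from \cite{hms,hms03,w09}. We apply it directly
to a module isomorphism. The only outside facts needed are that the Fredholm
index is additive under composition and invariant under compact perturbations
\cite[Chapter~XI]{con}.

Let $\{e_k\}_{k\geq0}$ be an orthonormal basis of a Hilbert space, and let
$se_k:=e_{k+1}$. Then $s^{(n)}$ has index $-n$. The formula
$\sigma_t(x)e_k:=\sqrt{1-t^{k+1}}\,e_{k+1}$ defines a $*$-representation of
$\cO(D_t)$ \cite{kl}. Put $\rho_1:=\sigma_p\circ\gamma_1$ and
$\rho_2:=\sigma_q\circ\gamma_2$, and write $\equiv$ for equality modulo compact
operators.

\begin{lemma}\label{calkin}
If $v\in P_{m-n}$, then $\rho_2(v)\equiv s^{(-n)}\rho_1(v)s^{(m)}$.
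\end{lemma}

\begin{proof}
The class $\bar s$ of $s$ modulo compact operators is unitary, and
$\sigma_t(x)\equiv s$ because the weights tend to $1$. Therefore the class of
$\sigma_t(f)$ is the Laurent polynomial $\pi_t(f)$ evaluated at $\bar s$. It
remains to substitute $\bar s$ for $u$ in the gluing condition
$\pi_q(g)=u^{-n}\pi_p(f)u^m$ for $v=(f,g)_{m-n}$.
\end{proof}

\begin{proposition}\label{stable}
If $P_{n_1}\oplus\dots\oplus P_{n_c}\cong P_{m_1}\oplus\dots\oplus P_{m_d}$ as
left $B$-modules, then $\sum_in_i=\sum_jm_j$. In particular, the modules $P_n$
are pairwise stably non-isomorphic, and $P_n$ is not stably free for $n\neq0$.
\end{proposition}

\begin{proof}
Every left $B$-linear map $F:P_n\to P_m$ is right multiplication by an element of
$P_{m-n}$, since $F(v)=F(\sum_kvl_kr_k)=v\sum_kl_kF(r_k)$. This element is unique,
as $P_nw=0$ implies $w=\sum_kl_kr_kw=0$. Hence the given isomorphism and its
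inverse are right multiplications by mutually inverse matrices over $P$. The
first of them, $V$, has entries $V_{ij}\in P_{m_j-n_i}$. By Lemma~\ref{calkin},
\[
\rho_2(V)\equiv
\mathrm{diag}\big(s^{(-n_i)}\big)\;\rho_1(V)\;\mathrm{diag}\big(s^{(m_j)}\big).
\]
The operators $\rho_1(V)$ and $\rho_2(V)$ are invertible, so taking indices gives
$0=\sum_in_i-\sum_jm_j$. The last claims follow because $B=P_0$.
\end{proof}

\begin{remark}
Formula (\ref{unit}) also yields the Chern numbers found in
\cite[Lemma~4.4]{hms} and \cite{hms03}. The $2\times2$ matrix $E_n:=(r_jl_k)$ over
$B$ is idempotent, and $v\mapsto(vl_1,vl_2)$ identifies $P_n$ with $B^2E_n$. The
diagonal entries of $E_n$ add up to $(1,\,1+[x^{(n)},x^{(-n)}])_0$. Thus the trace
$\mathrm{Tr}\circ(\rho_2-\rho_1)$ used in those papers takes on $E_n$ the value
$\mathrm{Tr}\,\sigma_q([x^{(n)},x^{(-n)}])$, which is odd in $n$. For $n>0$, put
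$c_k:=\prod_{i=1}^n(1-q^{k+i})$ if $k\geq0$, and $c_k:=0$ if $k<0$. Since
$c_k\to1$, this value telescopes to $\sum_{k\geq0}(c_{k-n}-c_k)=-n$.
\hfill$\lozenge$
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{bh} T.~Brzezi\'nski, P.~M.~Hajac, The Chern-Galois character,
C.~R.\ Acad.\ Sci.\ Paris Ser.~I 338 (2004) 113--116.

\bibitem{cm} D.~Calow, R.~Matthes, Connections on locally trivial quantum
principal fibre bundles, J.~Geom.\ Phys.\ 41 (2002) 114--165.

\bibitem{con} J.~B.~Conway, \emph{A Course in Functional Analysis}, 2nd ed.,
Springer, 1990.

\bibitem{hkmz} P.~M.~Hajac, U.~Kr\"ahmer, R.~Matthes, B.~Zieli\'nski, Piecewise
principal comodule algebras, J.~Noncommut.\ Geom.\ 5 (2011) 591--614.

\bibitem{hm} P.~M.~Hajac, S.~Majid, Projective module description of the
$q$-monopole, Comm.\ Math.\ Phys.\ 206 (1999) 247--264.

\bibitem{hms} P.~M.~Hajac, R.~Matthes, W.~Szyma\'nski, A locally trivial quantum
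Hopf fibration, arXiv:math/0112317.

\bibitem{hms03} P.~M.~Hajac, R.~Matthes, W.~Szyma\'nski, Chern numbers for two
families of noncommutative Hopf fibrations, C.~R.\ Acad.\ Sci.\ Paris Ser.~I 336
(2003) 925--930.

\bibitem{hrz} P.~M.~Hajac, A.~Rennie, B.~Zieli\'nski, The $K$-theory of Heegaard
quantum lens spaces, arXiv:1110.5897.

\bibitem{hw} P.~M.~Hajac, E.~Wagner, The pullbacks of principal coactions,
Doc.\ Math.\ 19 (2014), arXiv:1001.0075.

\bibitem{kl} S.~Klimek, A.~Lesniewski, A two-parameter quantum deformation of the
unit disc, J.~Funct.\ Anal.\ 115 (1993) 1--23.

\bibitem{mat} K.~Matsumoto, Non-commutative three dimensional spheres II:
non-commutative Hopf fibering, Yokohama Math.\ J.\ 38 (1991) 103--111.

\bibitem{mil} J.~Milnor, \emph{Introduction to Algebraic $K$-Theory}, Princeton
University Press, 1971.

\bibitem{ul} K.-H.~Ulbrich, Vollgraduierte Algebren, Abh.\ Math.\ Sem.\ Univ.\
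Hamburg 51 (1981) 136--148.

\bibitem{w09} E.~Wagner, Fibre product approach to index pairings for the generic
Hopf fibration of $SU_q(2)$, arXiv:0902.3777.

\bibitem{w18} E.~Wagner, Toeplitz algebras in quantum Hopf fibrations,
arXiv:1802.06109.

\bibitem{z} B.~Zieli\'nski, Piecewise principal coactions of co-commutative Hopf
algebras, SIGMA 10 (2014) 088.

\end{thebibliography}
\end{document}
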